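# Critical points separate embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $j$ be a nontrivial elementary embedding of $V_\lambda$ into itself, let $\mathcal P$ be the algebra that $j$ generates under application and composition, and let $\Gamma$ be the set of critical points of members of $\mathcal P$.

We prove that every member of $\mathcal P$ is determined by its restriction to $\Gamma$. This solves a problem of Dougherty and Jech. We also prove the corresponding statement about periods in the cyclic left distributive algebras (Laver tables), assuming only that these periods are unbounded.

## 1. Introduction

Fix a limit ordinal $\lambda$ and an elementary embedding $j:V_\lambda\to V_\lambda$ other than the identity. Its critical sequence $\kappa_0=\operatorname{crit}(j)$, $\kappa_{m+1}=j(\kappa_m)$ is cofinal in $\lambda$ (Kunen [6]). Two such embeddings can be composed, and one can be applied to the other by setting $ab=\bigcup_{\alpha<\lambda}a(b\restriction V_\alpha)$. These operations obey Laver's laws

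$$
a\circ(b\circ c)=(a\circ b)\circ c,\quad (a\circ b)c=a(bc),\quad a(b\circ c)=ab\circ ac,\quad a\circ b=ab\circ a, \tag{LL}
$$

and hence the left distributive law $a(bc)=ab(ac)$. Products are read from the left, so $abc$ is $(ab)c$ and $ab(\alpha)$ is the value of $ab$ at $\alpha$. We write $a[X]$ for the pointwise image of $X$.

Let $\mathcal A$ be generated from $j$ by application, and $\mathcal P$ by both operations. Put

$$\Gamma=\{\operatorname{crit}(p):p\in\mathcal P\}=\{\operatorname{crit}(a):a\in\mathcal A\}.$$

Since $\operatorname{crit}(pq)=p(\operatorname{crit}(q))$, every $p\in\mathcal P$ maps $\Gamma$ into $\Gamma$. By a theorem of Laver and Steel [9], [12], $\Gamma$ has order type $\omega$.

Laver proved in [9, Theorem 13] that a member of $\mathcal A$ is determined by its restriction to $\Gamma$. Among the open problems at the end of [3], Dougherty and Jech ask whether this is true of $\mathcal P$. A positive answer represents the free algebra for (LL) by increasing functions on $\omega$, with $\circ$ represented by composition of functions. They also ask for a proof that would give such a representation without the large cardinal, from the unboundedness of periods in the cyclic algebras alone. To our knowledge Laver's theorem has remained the best result, and it is quoted in its original form in the recent paper [1]. Passing from $p\in\mathcal P$ to $pj\in\mathcal A$ does not reduce the problem to it, because the law $pj\circ p=p\circ j$ describes $pj$ only on the range of $p$.

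We answer both questions. There is a single explicit sequence $\mu_1<\mu_2<\cdots$ in $\Gamma$ such that any two distinct members of $\mathcal P$ differ at all but finitely many $\mu_m$ (Theorem 3.1). Inclusion among the sets $p[\Gamma]$ is the same as divisibility in $(\mathcal P,\circ)$ (Theorem 3.4). Both results hold for the cyclic algebras whenever their periods are unbounded (Theorem 4.5). Finally, for large $m$ the one ordinal $p(\mu_m)$ determines $p$ on all of $V_{\kappa_m}$ (Theorem 5.2). Laver's Theorem 13 is not used in the proofs.

The method comes from Jech's paper [5], which studies the following ordinals.

**1.1. Definition.** For $a\in\mathcal P$ and $\alpha<\lambda$ let $a''\alpha=\sup\{a(\xi):\xi<\alpha\}$. The ordinals $a''\gamma$ with $\gamma\in\Gamma$ are called *simple*.

The induction in [5, Theorem 3.3] rests on the fact that a simple ordinal decreases when $a$ is replaced by a suitable product $ac$. Simple ordinals therefore separate embeddings, but in general they are not critical points. However, a lemma of Dougherty, given in [5, Lemma 1.3], recovers a simple ordinal from one critical point and one auxiliary embedding. Our observation is that the auxiliary embedding can be chosen so that two given members of $\mathcal P$ with the same number of factors act on it in the same way. None of the conjectures of [5] is needed.

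We finish the introduction with the facts on which the proofs rely. For $p,q\in\mathcal P$, write $p<_Lq$ if $q=pc_1\cdots c_k$ or $q=(pc_1\cdots c_{k-1})\circ c_k$ for some $k\ge1$ and $c_1,\dots,c_k\in\mathcal P$. In particular $pr<_Lpr\circ p=p\circ r$.

Laver [7] showed that $\mathcal P$ is the free algebra on one generator for (LL). The next theorem is about this free algebra. It is due to Laver [7], [8], and by Dehornoy [2] it holds without large cardinals.

**1.2. Theorem** (Laver, Dehornoy).

(a) *Each $p\in\mathcal P$ is a composition of members of $\mathcal A$, and the number $d(p)$ of factors depends only on $p$.*

(b) *$<_L$ is a linear ordering of $\mathcal P$ with least element $j$. If $a,b\in\mathcal A$ and $a<_Lb$, then $b=ac_1\cdots c_k$ for some $k\ge 1$ and $c_1,\dots,c_k\in\mathcal A$.*

(c) *If $r<_Ls$ then $pr<_Lp\circ r<_Lps$.*

(d) *If $q<_Lw$, there are $b_0,\dots,b_n\in\mathcal P$ such that, setting $u_0=q$ and $u_{i+1}=u_ib_i$, we have $b_{i+1}\le_Lu_i$ for all $i<n$, and $w$ is either $u_nb_n$ or $u_n\circ b_n$.*

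By (a) and (LL), $pa\in\mathcal A$ whenever $a\in\mathcal A$, and $d(pq)=d(q)$.

**1.3. Lemma.** (a) *If $p<_Lq$ then $pj<_Lqj$. Thus $p\mapsto pj$ is one-to-one.*

(b) *If $q<_Lw$ then $qb\le_Lw\le_Lq\circ b$ for some $b\in\mathcal P$.*

**Proof.** (a) With $c_1$ as in the definition of $p<_Lq$, we have $pj\le_Lpc_1\le_Lq<_Lqj$.

(b) Take $b=b_0$ in Theorem 1.2(d). Clearly $qb\le_Lw\le_Lu_n\circ b_n$. For $i<n$, Theorem 1.2(c) gives
$$u_{i+1}\circ b_{i+1}\le_Lu_{i+1}\circ u_i=u_i\circ b_i,$$
and so $u_n\circ b_n\le_Lq\circ b$. ∎

**1.4. Lemma** (see [5, Section 1]). *Let $a,b\in\mathcal P$, $\alpha<\lambda$ and $\gamma\in\Gamma$.*

(a) $a(b(\alpha))=ab(a(\alpha))$ *and* $a(b''\alpha)=ab''a(\alpha)$.

(b) *If $\xi<\gamma$ then $a(\xi)<a''\gamma$.*

(c) *If $a(\gamma)>\gamma$ then $a''\gamma<a(\gamma)$.*

**Proof.** Part (a) holds by elementarity, (b) because $\gamma$ is a limit ordinal, and (c) because $a(\gamma)$ is a regular cardinal. ∎

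## 2. Simple ordinals and critical points

For $m\ge1$ let $j^m$ be the composition of $m$ copies of $j$, and let
$$e_m=j^mj=j(j(\cdots(jj)\cdots)).$$
Then $e_m\in\mathcal A$ and $\operatorname{crit}(e_m)=\kappa_m$. These will be the auxiliary embeddings. We first record, in a convenient form, the well known fact that every $p\in\mathcal P$ eventually shifts the sequence of the $e_m$.

**2.1. Definition.** An element $p\in\mathcal P$ is *stable at* $m\ge1$ if $p\circ j^m=j^{m+d(p)}$.

**2.2. Lemma.** (a) *If $p$ is stable at $m$ and $d=d(p)$, then $pe_m=e_{m+d}$ and $p(\kappa_m)=\kappa_{m+d}$. Moreover, $p$ is stable at every $n\ge m$, and $pj$ is stable at $m+d$.*

(b) *$e_m$ is stable at $m$.*

(c) *Every $p\in\mathcal P$ is stable at some $m$.*

**Proof.** (a) For the first three claims, apply both sides of $p\circ j^m=j^{m+d}$ to $j$, evaluate them at $\kappa_0$, and compose them with $j^{n-m}$. For the last,
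$$pj\circ j^{m+d}=pj\circ p\circ j^m=p\circ j^{m+1}=j^{m+d+1}.$$

(b) By (LL), $j^mj\circ j^m=j^m\circ j$.

(c) The embedding $j$ is stable at $1$. If $a,b\in\mathcal A$ are stable at $m$, then
$$ab\circ j^{m+1}=ab\circ a\circ j^m=a\circ b\circ j^m=j^{m+2},$$
so $ab$ is stable at $m+1$. This proves the claim for $\mathcal A$. A composition of elements that are stable at $m$ is itself stable at $m$. ∎

The next two lemmas are the ones we take from [5]. The first is an instance of the inequality that closes the proof of Theorem 3.3 there.

**2.3. Lemma** (Jech). *If $a(\kappa_m)=c(\kappa_m)=\kappa_{m+1}$, then $ac''\kappa_{m+1}<a''\kappa_{m+1}$.*

**Proof.** By Lemma 1.4(c), $c''\kappa_m<\kappa_{m+1}$. Parts (a) and (b) of that lemma now give
$$ac''\kappa_{m+1}=ac''a(\kappa_m)=a(c''\kappa_m)<a''\kappa_{m+1}.\qquad∎$$

**2.4. Lemma** (Dougherty). *Let $a,e\in\mathcal P$ and $\gamma=\operatorname{crit}(e)$. Then $e(\eta)<ea(\gamma)$ for all $\eta<a''\gamma$, while $e(a''\gamma)>ea(\gamma)$.*

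**Proof.** Given $\eta<a''\gamma$, pick $\xi<\gamma$ with $\eta<a(\xi)$. As $e$ fixes $\xi$, we get $e(\eta)<e(a(\xi))=ea(\xi)<ea(\gamma)$. As $\gamma<e(\gamma)$, we also get $ea(\gamma)<ea''e(\gamma)=e(a''\gamma)$. ∎

**2.5. Definition.** For $a\in\mathcal A$ and $m\ge1$, let
$$\mu_m(a)=e_ma(\kappa_m),\qquad \mu_m=\mu_m(j).$$

The ordinal $\mu_m(a)$ is the critical point of $e_mae_m$, so it belongs to $\Gamma$. If $b''\kappa_m<a''\kappa_m$, then Lemma 2.4 places $e_m(b''\kappa_m)$ strictly between $\mu_m(b)$ and $\mu_m(a)$. Thus

$$b''\kappa_m<a''\kappa_m\quad\text{implies}\quad\mu_m(b)<\mu_m(a). \tag{2.1}$$

**2.6. Lemma.** *If $a,b\in\mathcal A$ and $a<_Lb$, then $\mu_m(b)<\mu_m(a)$ for all sufficiently large $m$.*

**Proof.** By Theorem 1.2(b) it is enough to treat the case $b=ac$ with $c\in\mathcal A$. If $a$ and $c$ are stable at $m$, then Lemma 2.3 and (2.1) give $\mu_{m+1}(ac)<\mu_{m+1}(a)$. ∎

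**2.7. Lemma.** *Let $m\ge1$, let $p$ be stable at $m$, and let $d=d(p)$.*

(a) $\kappa_{m+1}<\mu_m<\kappa_{m+2}$, *and so* $\kappa_{m+d+1}<p(\mu_m)<\kappa_{m+d+2}$.

(b) $p(\mu_m)=\mu_{m+d}(pj)$.

**Proof.** (a) The embedding $e_m$ sends $\kappa_{m-1},\kappa_m,\kappa_{m+1}$ to $\kappa_{m-1},\kappa_{m+1},\kappa_{m+2}$. Since $e_mj\circ e_m=e_m\circ j$, it follows that
$$e_mj(\kappa_{m-1})=\kappa_{m+1},\qquad e_mj(\kappa_{m+1})=\kappa_{m+2}.$$
The value $\mu_m=e_mj(\kappa_m)$ lies strictly between these two.

(b) By Lemma 2.2(a), $p(e_mj)=pe_m(pj)=e_{m+d}(pj)$. By Lemma 1.4(a), $p(\mu_m)$ is the value of this embedding at $p(\kappa_m)=\kappa_{m+d}$. ∎

## 3. The separation theorem and its consequences

**3.1. Theorem.** *Let $p,q\in\mathcal P$. Then $p(\mu_m)<q(\mu_m)$ for all sufficiently large $m$ if and only if*

$$d(p)<d(q),\qquad\text{or}\qquad d(p)=d(q)\ \text{ and }\ q<_Lp. \tag{3.1}$$

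*In particular, if $p\ne q$ then $p(\mu_m)\ne q(\mu_m)$ for all but finitely many $m$.*

**Proof.** Condition (3.1) defines a strict linear ordering of $\mathcal P$, so it suffices to show that it implies the inequality. We consider only those $m$ at which both $p$ and $q$ are stable.

If $d(p)<d(q)$, then by Lemma 2.7(a),
$$p(\mu_m)<\kappa_{m+d(p)+2}\le\kappa_{m+d(q)+1}<q(\mu_m).$$

Now let $d(p)=d(q)=d$ and $q<_Lp$. The embeddings $pj$ and $qj$ belong to $\mathcal A$, and $qj<_Lpj$ by Lemma 1.3(a). By Lemmas 2.6 and 2.7(b), for all sufficiently large $m$,
$$p(\mu_m)=\mu_{m+d}(pj)<\mu_{m+d}(qj)=q(\mu_m).\qquad∎$$

**3.2. Corollary.** *If $p,q\in\mathcal P$ agree at all but finitely many points of $\Gamma$, then $p=q$.*

Hence $p$ is determined by the set $p[\Gamma]$. We next decide when one such set is contained in another. We start from the standard fact that $qq$ and $q$ agree on the range of $q$, which is the law $qq\circ q=q\circ q$. The following lemma is an algebraic converse. A related theorem in [1, Section 3] connects divisibility in $\mathcal A$ with pullbacks of whole embeddings.

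**3.3. Lemma.** *If $q,w\in\mathcal P$ and $qqw=qw$, then $w=qb$ for some $b\in\mathcal P$.*

**Proof.** If $w\le_Lq$, then $qw\le_Lqq<_Lqqw$, contrary to the assumption. So $q<_Lw$, and Lemma 1.3(b) provides $b$ with $qb\le_Lw\le_Lq\circ b$. If $qb<_Lw$, then by Theorem 1.2(c),
$$qw\le_Lq(q\circ b)=qq\circ qb<_Lqqw,$$
which is again impossible. Hence $w=qb$. ∎

**3.4. Theorem.** *For $p,q\in\mathcal P$ the following are equivalent.*

(i) *$p=q$, or $p=q\circ r$ for some $r\in\mathcal P$.*

(ii) $p[\Gamma]\subseteq q[\Gamma]$.

(iii) *$p(\mu_m)$ is in the range of $q$ for infinitely many $m$.*

**Proof.** It is clear that (i) implies (ii) and that (ii) implies (iii).

Assume (iii). Then $qq\circ p$ and $q\circ p$ agree at infinitely many $\mu_m$, so they are equal by Theorem 3.1. Applying them to $j$ gives $qq(pj)=q(pj)$. By Lemma 3.3, $pj=qb$ for some $b\in\mathcal P$.

Since $d(b)=d(qb)=1$, we have $b\in\mathcal A$. Hence either $b=j$, or $b=a_1(a_2(\cdots(a_nj)\cdots))=rj$ with $r=a_1\circ\cdots\circ a_n$. Thus $pj=qj$ or $pj=(q\circ r)j$, and (i) follows from Lemma 1.3(a). ∎

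## 4. Periods in cyclic LD algebras

No elementary embedding is assumed to exist in this section. Here $\mathcal P$ is the free algebra for (LL) on a letter $j$, and $\mathcal A$ is the closure of $\{j\}$ under application. Theorem 1.2, Lemmas 1.3 and 3.3, and Lemma 2.2 apart from its clause about $\kappa_m$, remain available. Let $j_1=j$ and $j_{k+1}=j_kj$.

We need some facts from [3, Section 3]. The set $A_n=\{0,\dots,2^n-1\}$ carries unique operations $*$ and $\circ$ that satisfy (LL) and $x*1=x+1\bmod 2^n$. We have $0*x=x$ and $x*0=0$, and reduction modulo $2^n$ is a homomorphism from $A_{n+1}$ onto $A_n$. Let $[p]_n$ be the value of $p\in\mathcal P$ in $A_n$ when $j$ is interpreted as $1\bmod 2^n$. Thus $[j_k]_n=k\bmod2^n$.

The *period* $\pi_n(p)$ is the power of $2$, at most $2^n$, such that

$$[p]_n*x=[p]_n*y\quad\text{iff}\quad x\equiv y\pmod{\pi_n(p)}. \tag{4.1}$$

It satisfies

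$$\pi_{n+1}(p)\in\{\pi_n(p),\,2\pi_n(p)\},\qquad\qquad \pi_n(p)=2^n\ \text{ iff }\ [p]_n=0. \tag{4.2}$$

**4.1. The Period Hypothesis (PH).** The sequence $\pi_n(j)$, $n<\omega$, is unbounded.

By [3, Theorem 4.4], PH is equivalent to the freeness of the limit algebra $A_\infty$, and also to the statement

$$\text{if }[p]_n=[q]_n\text{ for all }n,\text{ then }p=q. \tag{4.3}$$

PH follows from the existence of a nontrivial embedding of $V_\lambda$ into itself [9]. It is not provable in primitive recursive arithmetic [3], or even in Peano arithmetic [10].

Assume PH, and let $p\in\mathcal P$. Since $pj\ne j$, (4.3) shows that $[p]_n\ne0$ for some $n$. Since $pj_{2^k+1}\ne pj$ for each $k$, (4.1) and (4.3) show that the periods $\pi_n(p)$ are unbounded. So the following definition makes sense.

**4.2. Definition** (PH). Let $s(p)$ be the largest $n$ such that $[p]_n=0$. For $k<\omega$, let $\bar p(k)$ be the largest $n$ such that $\pi_n(p)\le2^k$.

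Thus $\bar p$ enumerates the numbers $n$ for which $\pi_{n+1}(p)=2\pi_n(p)$. These functions were introduced in [3]. We verify the properties that we use.

**4.3. Lemma** (PH). *Let $p,q,r\in\mathcal P$.*

(a) *$\bar p$ is strictly increasing, and $s(p)$ is the least number that it moves.*

(b) $s(pq)=\bar p(s(q))$.

(c) $\overline{p\circ q}=\bar p\circ\bar q=\overline{pq}\circ\bar p$.

(d) *If $[p]_n=[q]_n$ and $\bar p(k)<n$, then $\bar q(k)=\bar p(k)$.*

(e) *If $[q]_k=[r]_k$ and $n=\bar p(k)$, then $[pq]_n=[pr]_n$.*

**Proof.** (a) The first claim holds because the period at most doubles at each step. Also $\bar p(k)\ge k$, with equality iff $\pi_{k+1}(p)=2^{k+1}$. By (4.2) this happens iff $k<s(p)$.

(b) Let $\pi_n(p)=2^k$. By (4.1), $[pq]_n=0$ iff $[q]_k=0$. This holds iff $k\le s(q)$, that is, iff $n\le\bar p(s(q))$.

(c) Apply (b) to both sides of $(p\circ q)j_{2^k}=p(qj_{2^k})$, noting that $s(j_{2^k})=k$. This gives the first equality. The second then follows from $p\circ q=pq\circ p$.

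(d) We have $\pi_i(p)=\pi_i(q)$ for all $i\le n$, and $\pi_n(p)>2^k$.

(e) Here $n\ge k$, $[q]_n\equiv[r]_n\pmod{2^k}$ and $\pi_n(p)\le2^k$, so (4.1) applies. ∎

Let $k_0=0$ and $k_{m+1}=\bar j(k_m)$. Since $s(j)=0$, this sequence is strictly increasing. By Lemma 4.3, $s(e_m)=k_m$, and $\bar p(k_m)=k_{m+d(p)}$ whenever $p$ is stable at $m$. For $a\in\mathcal A$ and $m\ge1$ put
$$\nu_m(a)=\overline{e_ma}(k_m),\qquad \nu_m=\nu_m(j).$$

There are no suprema in this setting, so Lemmas 2.3 and 2.4 have to be replaced by a direct computation.

**4.4. Lemma** (PH). *If $a,c\in\mathcal A$ are stable at $m$, then $\nu_{m+1}(ac)<\nu_{m+1}(a)$.*

**Proof.** Write $e=e_{m+1}$, $i=k_m$, $k=k_{m+1}$, $g=ea$ and $n=\bar g(k)=\nu_{m+1}(a)$. We have $i<k=s(e)$ and $\bar a(i)=\bar c(i)=k$. By Lemma 4.3(a) and (c),
$$\bar g(i)=\overline{ea}(\bar e(i))=\bar e(\bar a(i))=\bar e(k)>k,$$
and therefore
$$\overline{gc}(k)<\overline{gc}(\bar g(i))=\bar g(\bar c(i))=\bar g(k)=n.$$

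As $[e]_k=0$, we have $[ec]_k=[c]_k$. Lemma 4.3(e) then gives $[g(ec)]_n=[gc]_n$. But $g(ec)=e(ac)$, so by Lemma 4.3(d),
$$\nu_{m+1}(ac)=\overline{e(ac)}(k)=\overline{gc}(k)<n.\qquad∎$$

**4.5. Theorem.** *Assume PH, and let $p,q\in\mathcal P$.*

(a) *$\bar p(\nu_m)<\bar q(\nu_m)$ for all sufficiently large $m$ if and only if (3.1) holds. In particular, $p\mapsto\bar p$ is one-to-one.*

(b) *The range of $\bar p$ is contained in the range of $\bar q$ if and only if $p=q$ or $p=q\circ r$ for some $r\in\mathcal P$.*

**Proof.** (a) By Lemma 4.4 and Theorem 1.2(b), if $a<_Lb$ in $\mathcal A$ then $\nu_m(b)<\nu_m(a)$ for all large $m$.

The function $\bar e_m$ sends $k_{m-1},k_m,k_{m+1}$ to $k_{m-1},k_{m+1},k_{m+2}$. By Lemma 4.3(c), $\overline{e_mj}$ sends $k_{m-1}$ to $k_{m+1}$ and $k_{m+1}$ to $k_{m+2}$. Hence $k_{m+1}<\nu_m<k_{m+2}$. If $p$ is stable at $m$ and $d=d(p)$, it follows that
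$$k_{m+d+1}<\bar p(\nu_m)<k_{m+d+2},\qquad \bar p(\nu_m)=\overline{p(e_mj)}(\bar p(k_m))=\nu_{m+d}(pj).$$
These are the counterparts of Lemmas 2.6 and 2.7, and (a) follows from them exactly as Theorem 3.1 did.

(b) One direction is Lemma 4.3(c). Conversely, suppose that the range of $\bar p$ is contained in that of $\bar q$. Since $\overline{qq}\circ\bar q=\bar q\circ\bar q$, we get $\overline{qq\circ p}=\overline{q\circ p}$, and so $qq\circ p=q\circ p$ by (a). From this equation on, the proof of Theorem 3.4 is purely algebraic, and it gives the conclusion. ∎

We can now give the version of embedding algebras that was anticipated in [3]. The critical point of a function on $\omega$ is the least number that it moves.

**4.6. Definition.** An *embedding algebra with composition* is a nonempty set $M$ of strictly increasing functions from $\omega$ to $\omega$, none of them the identity, together with a binary operation $\cdot$ on $M$, such that:

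(i) $M$ is closed under composition of functions;

(ii) $\cdot$ and composition satisfy (LL);

(iii) $\operatorname{crit}(f\cdot g)=f(\operatorname{crit}(g))$ for all $f,g\in M$.

**4.7. Corollary.** *The following are equivalent in ZFC.*

(i) *PH.*

(ii) *If $p,q\in\mathcal P$ and $\pi_n(p)=\pi_n(q)$ for all $n$, then $p=q$.*

(iii) *There is an embedding algebra with composition.*

**Proof.** By Theorem 4.5(a), (i) implies (ii). Conversely, (ii) implies (4.3), which is equivalent to (i).

Assume (i). By Theorem 4.5(a), the rule $\bar p\cdot\bar q=\overline{pq}$ is well defined on $M=\{\bar p:p\in\mathcal P\}$. By Lemma 4.3, $M$ witnesses (iii).

If $M$ witnesses (iii), then $(M,\cdot)$ is a nontrivial embedding algebra in the sense of [3]. The main theorem of [3] states that the existence of such an algebra implies that $A_\infty$ is free, which gives (i). ∎

## 5. The value at one critical point

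We return to the embedding $j:V_\lambda\to V_\lambda$. Theorem 3.1 does not say how large $m$ has to be. We now show that, apart from stability, it is enough that $p$ and $q$ differ somewhere in $V_{\kappa_m}$.

Let $\gamma_0<\gamma_1<\cdots$ enumerate $\Gamma$. Write $p\overset{\theta}{=}q$ if $p(x)\cap V_\theta=q(x)\cap V_\theta$ for all $x\in V_\theta$. By [9, Theorems 10 and 11],

$$p\overset{\gamma_n}{=}q\quad\text{iff}\quad[p]_n=[q]_n, \tag{5.1}$$

$$\operatorname{crit}(j_{2^n})=\gamma_n,\qquad j_{2^n}(\gamma_n)=\gamma_{n+1}. \tag{5.2}$$

We shall recover an embedding from a simple ordinal by an argument of Solovay [11]. The same argument is used to compare two embeddings in Goldberg [4].

**5.1. Lemma** (Solovay). *Let $\gamma\in\Gamma$, and let $S=\langle S_\xi:\xi<\gamma\rangle$ be a partition of $\{\alpha<\gamma:\operatorname{cf}\alpha=\omega\}$ into stationary sets. Let $a\in\mathcal P$, $\sigma=a''\gamma$ and $a(S)=\langle T_\eta:\eta<a(\gamma)\rangle$. Then*
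$$a[\gamma]=\{\eta<a(\gamma):T_\eta\cap\sigma\text{ is stationary in }\sigma\}.$$

**Proof.** We have $\operatorname{cf}\sigma=\gamma>\omega$, and $a$ is continuous at ordinals of cofinality $\omega$. If $C$ is closed unbounded in $\sigma$, then $\{\alpha<\gamma:a(\alpha)\in C\}$ is unbounded and $\omega$-closed, so it meets every $S_\xi$. Hence $C$ meets every $T_{a(\xi)}$.

Conversely, let $T_\eta\cap\sigma$ be stationary. Then it contains a limit point of $a[\gamma]$. This point has cofinality $\omega$, so it is $a(\alpha)$ for some $\alpha<\gamma$ of cofinality $\omega$. If $\alpha\in S_\xi$, then $a(\alpha)\in T_\eta\cap T_{a(\xi)}$, and so $\eta=a(\xi)$. ∎

**5.2. Theorem.** *Let $p,q\in\mathcal P$ be stable at $m$. If $p(\mu_m)=q(\mu_m)$, then $p\restriction V_{\kappa_m}=q\restriction V_{\kappa_m}$.*

**Proof.** By Lemma 2.7(a), $d(p)=d(q)$. Let $n=m+d(p)$, $a=pj$ and $b=qj$. By Lemma 2.7(b) we have $\mu_n(a)=\mu_n(b)$, and so $a''\kappa_n=b''\kappa_n$ by (2.1).

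By Lemma 2.2(a), $a\circ j^n=j^{n+1}=b\circ j^n$. Thus $a$ and $b$ agree on the range of $j^n$. Since $\kappa_0$ is inaccessible, this range contains a partition $S$ as in Lemma 5.1 for $\gamma=\kappa_n$, and also a bijection $h:\kappa_n\to V_{\kappa_n}$. Lemma 5.1 gives $a[\kappa_n]=b[\kappa_n]$, and hence $a(\xi)=b(\xi)$ for all $\xi<\kappa_n$. For such $\xi$,
$$a(h(\xi))=a(h)(a(\xi))=b(h)(b(\xi))=b(h(\xi)).$$
So $a$ and $b$ agree on $V_{\kappa_n}$.

Let $\kappa_n=\gamma_N$. By (5.1), $[pj]_N=[qj]_N$, that is, $[p]_N+1\equiv[q]_N+1\pmod{2^N}$. Hence $[p]_N=[q]_N$, and $p\overset{\kappa_n}{=}q$. If $x\in V_{\kappa_m}$, then $p(x)$ and $q(x)$ are subsets of $V_{\kappa_n}$, and therefore they are equal. ∎

As the $\kappa_m$ are cofinal in $\lambda$, this gives a second proof of Corollary 3.2, one that does not use the ordering $<_L$.

## 6. Two examples

The first example shows that the $\mu_m$ cannot be replaced by the $\kappa_m$, even for $\mathcal A$.

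**6.1. Example.** Let $u=jjj(jj)$. Its critical point is $jjj(\kappa_1)=\mu_1>\kappa_2$, so $u$ fixes $\kappa_0$ and $\kappa_1$. Moreover,
$$u\circ jjj=jjj\circ jj=jj\circ j=j\circ j,$$
so the range of $u$ contains every $\kappa_m$. Hence the distinct embeddings $u$ and $uu$ agree on the whole critical sequence of $j$.

The second example shows that Corollary 3.2 fails for limits of members of $\mathcal P$, and for algebras with two generators. As in [9], let $\overline{\mathcal P}$ be the set of all maps on $V_\lambda$ that agree on each $V_\theta$, $\theta<\lambda$, with some member of $\mathcal P$. These maps are elementary, and the nontrivial ones have their critical points in $\Gamma$. The set $\overline{\mathcal P}$ is closed under both operations, because each initial segment of $ab$ or $a\circ b$ depends only on initial segments of $a$ and $b$.

**6.2. Example.** *There are nontrivial $a,b\in\overline{\mathcal P}$ that agree on $\Gamma$ but differ at an ordinal below $\kappa_2$. In particular, $a$ and $b$ agree at every critical point of the algebra that they generate.*

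**Proof.** By (5.2), $\gamma_i=\kappa_i$ for $i\le2$. Let $p_1=j$ and $q_1=u\circ j$, with $u$ as in Example 6.1. These agree at $\gamma_0$ and $\gamma_1$. Two applications of Lemma 2.3 give
$$\operatorname{crit}(u)=jjj(\kappa_1)<jjj''\kappa_2<jj''\kappa_2<j''\kappa_2,$$
so $j(\xi)>\operatorname{crit}(u)$ for some $\xi<\gamma_2$. By [6], $u$ moves every ordinal above its critical point. Hence $p_1(\xi)\ne q_1(\xi)$.

Suppose that $p_i,q_i\in\mathcal P$ agree at $\gamma_0,\dots,\gamma_i$. Let $p_i(\gamma_{i+1})=\gamma_s$ and $q_i(\gamma_{i+1})=\gamma_t$. If $s=t$, keep both embeddings. If $s<t$, let
$$c=j_{2^{t-1}}\circ\cdots\circ j_{2^s},\qquad p_{i+1}=c\circ p_i,\qquad q_{i+1}=q_i.$$
By (5.2), $c$ is the identity on $V_{\gamma_s}$ and sends $\gamma_s$ to $\gamma_t$. If $t<s$, do the same with $p_i$ and $q_i$ interchanged.

In each case $p_{i+1}$ and $q_{i+1}$ agree at $\gamma_0,\dots,\gamma_{i+1}$, and on $V_{\gamma_{i+1}}$ they coincide with $p_i$ and $q_i$ respectively. So
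$$a=\bigcup_{i\ge1}p_i\restriction V_{\gamma_{i+1}}\qquad\text{and}\qquad b=\bigcup_{i\ge1}q_i\restriction V_{\gamma_{i+1}}$$
belong to $\overline{\mathcal P}$. They agree on $\Gamma$, both move $\gamma_0$, and $a(\xi)\ne b(\xi)$. ∎
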